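\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\real}{\mathrm{Re\,}}
\newcommand{\p}{\partial}
\renewcommand{\div}{\mathrm{div\,}}

\begin{document}

\title[Quantitative unique continuation for the Lam\'e operator]{Sharp quantitative unique continuation for the Lam\'e operator \\ and elastic waves with Gaussian decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unique continuation for $\Delta^\ast u+Vu=0$, where $\Delta^\ast$ is the Lam\'e operator in $\R^d$. Kwon, Lee, and Seo showed that the Kenig--Ruiz--Sogge Carleman estimate is false for $\Delta^\ast$, which left the case of unbounded $V$ open. First, we prove a three-ball inequality, and hence unique continuation, for all $V\in L^s$, $s>d/2$. When $s\ge (d+2)/2$, the constant is $\exp(C\|V\|_s^{2s/(2s-d+2)})$ up to a logarithmic factor in the exponent, and we construct examples which show that this power is optimal. Secondly, we solve the Landis problem for planar elasticity. We find a real scalar density, bounded above and below by positive constants, for which a nonzero time-harmonic elastic wave decays like $e^{-c|x|^2}$. The power $2$ cannot be increased. For the Laplacian in the plane the corresponding power is $1$ for real potentials and $4/3$ for complex ones.
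\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$ and let
\[	\Delta^\ast u:=\div\big(\mu(\nabla u+(\nabla u)^t)\big)+\nabla(\lambda\,\div u)	\]
be the Lam\'e operator. We assume that the real coefficients satisfy, for some $\delta_0>0$,
\begin{equation}\label{e:coeff}
	\mu\ge\delta_0,\quad \lambda+2\mu\ge\delta_0,\quad \|\mu\|_{C^{0,1}}+\|\lambda\|_{L^\infty}\le\delta_0^{-1}.
\end{equation}
For constant coefficients, $\Delta^\ast=\mu\Delta+(\lambda+\mu)\nabla\div$. This paper asks how small a nonzero solution of
\begin{equation}\label{e:main}
	\Delta^\ast u+Vu=0
\end{equation}
can be, on an open set or at infinity. Here $V$ takes values in the complex $(d\times d)$-matrices. The scalar case $V=\omega^2\rho$ describes vibrations with frequency $\omega$ of a body with density $\rho$. We first recall what is known for the Laplacian.

\subsubsection*{Unique continuation for the Laplacian}
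Solutions of $\Delta u+Vu=0$ with $V\in L^{d/2}$, $d\ge3$, have the unique continuation property. This is due to Jerison and Kenig \cite{JK85}. Kenig, Ruiz, and Sogge \cite{KRS87} gave an approach based on the Carleman estimate
\begin{equation}\label{e:krs}
	\|e^{v\cdot x}u\|_{L^{2d/(d-2)}}\le C\|e^{v\cdot x}\Delta u\|_{L^{2d/(d+2)}},\quad v\in\R^d.
\end{equation}
No such estimate is available for gradient terms. Wolff \cite{Wo92} treated them by letting the weight depend on the solution; see also \cite{KT01}.

The quantitative form of the property is a three-ball inequality with a constant $\exp(C\|V\|^\gamma)$. For bounded potentials one can take $\gamma=2/3$ (see \cite{BK05}), and Meshkov's example \cite{Me92} shows that this is optimal; see also \cite{DZZ}. For $V\in L^s$, explicit exponents can be found in \cite{DZ, CET, MZ}. The related problem at infinity goes back to Landis. Meshkov proved that, for bounded complex $V$, the fastest possible decay in the plane is $\exp(-c|x|^{4/3})$. Logunov, Malinnikova, Nadirashvili, and Nazarov \cite{LMNN} proved that, for bounded real $V$, no nonzero solution in the plane decays like $\exp(-|x|^{1+\epsilon})$.

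\subsubsection*{Previous results for the Lam\'e operator}
Strong unique continuation for \eqref{e:main} with bounded potential and Lipschitz coefficients was proved by Lin, Nakamura, and Wang \cite{LNW10}. The class \eqref{e:coeff} was treated in \cite{LNUW, KLW}. Kwon, Lee, and Seo \cite{KLS} showed that the analogue of \eqref{e:krs} for $\Delta^\ast$ fails for every pair of Lebesgue exponents as soon as $\lambda+\mu\ne0$. They also observed (\cite[Remark 4]{KLS}) that no unique continuation result seemed to be known for unbounded potentials.

This raises two questions. \emph{Does unique continuation hold for unbounded potentials?} And \emph{is the failure of \eqref{e:krs} visible in the behavior of solutions?} We show that the answer to both is yes.

\subsubsection*{Notations}
We write $B(x,r)$ for a ball, $B_r=B(0,r)$, and $|V|$ for the operator norm of the matrix $V$. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,3/2]$ and $\chi=0$ on $[2,\infty)$. We set $\gamma_\infty=1$ and
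\[	\gamma_s:=
	\begin{cases}
	\frac{2s}{2s-d+2} &\text{if } \ \frac{d+2}2\le s<\infty,\\[2pt]
	\frac{s}{2s-d} &\text{if } \ \frac d2<s<\frac{d+2}2.
	\end{cases}	\]

\subsubsection*{Three-ball inequality with unbounded potentials}
Our first result answers the first question in a quantitative form.

\begin{thm}\label{t:three}
Let $d\ge2$ and $d/2<s\le\infty$, and assume \eqref{e:coeff} in $B_3$. Set $M=3+\|V\|_{L^s(B_3)}$, and let $K=(M\log^5M)^{\gamma_s}$ if $s<\infty$ and $K=M$ if $s=\infty$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $d,s,\delta_0$, such that every solution $u\in H^1(B_3)^d$ of \eqref{e:main} satisfies
\begin{equation}\label{e:three}
	\|u\|_{L^2(B_2)}\le e^{CK}\|u\|_{L^2(B_1)}^\alpha\|u\|_{L^2(B_3)}^{1-\alpha}.
\end{equation}
In particular, if $V\in L^s_{\mathrm{loc}}$, then an $H^1_{\mathrm{loc}}$ solution on a connected open set which vanishes on a ball is identically zero.
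\end{thm}

For $s\ge(d+2)/2$ the exponent $\gamma_s$ cannot be lowered, however small $\alpha$ is taken.

\begin{thm}\label{t:sharp}
Let $d\ge2$ and $\alpha\in(0,1)$, and let $\lambda,\mu$ be constants with $\lambda+\mu\ne0$. There is $c>0$ such that, for every large $k$, equation \eqref{e:main} in $B_3$ has a potential $V$ and a nonzero solution $u$ with
\[	\|V\|_{L^s(B_3)}\lesssim k^{\frac{2s-d+2}{2s}}(\log k)^{\frac{d-2}s},\quad d/2<s\le\infty,	\]
and
\[	\|u\|_{L^2(B_2)}\ge e^{ck}\|u\|_{L^2(B_1)}^\alpha\|u\|_{L^2(B_3)}^{1-\alpha}.	\]
\end{thm}

\subsubsection*{Decay at infinity}
Suppose that $\lambda,\mu$ are constants, $V\in L^\infty(\R^d)$, and $u\in L^2(\R^d)^d$ is a nonzero solution of \eqref{e:main}. Apply \eqref{e:three} to the balls with center $x$ and radii $R,2R,3R$, where $R=2|x|/3$. After scaling we have $M\lesssim R^2$, so
\begin{equation}\label{e:landis}
	\|u\|_{L^2(B(x,2|x|/3))}\ge e^{-C|x|^2}\quad\text{for large }|x|.
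\end{equation}
Thus $u$ cannot decay faster than every Gaussian. Our last result shows that Gaussian decay does occur, even for the physical equation with a positive scalar density.

\begin{thm}\label{t:gauss}
Let $d=2$ and $0<\epsilon<1$, and let $\lambda,\mu$ be constants with $\lambda+\mu\ne0$. There is a real function $\rho\in L^\infty(\R^2)$, with $\rho\ge1-\epsilon$ everywhere and $|\rho-1|\le\epsilon$ outside a disc, for which
\[	\Delta^\ast u+\rho u=0\quad\text{in }\R^2	\]
has a nonzero real solution $u\in H^2_{\mathrm{loc}}(\R^2)^2$ satisfying $|u(x)|\le Ce^{-c|x|^2}$ for some $c>0$.
\end{thm}

If $\lambda+\mu=0$, the system decouples and \cite{LMNN} applies. So the critical power of decay for real densities in the plane is $1$ when $\lambda+\mu=0$, and it is $2$ for all other Lam\'e constants. The latter are exactly the constants for which the Carleman estimate fails in \cite{KLS}.

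We end the introduction with remarks on the proofs and on what is left open.

\begin{rem}
The proof of Theorem \ref{t:three} rests on Wolff's lemma on measures \cite{Wo92}, which Caro, Ervedoza, and Thabouti \cite{CET} used for quantitative estimates for the Laplacian. We combine it with a lower bound for the mass of $|V|^s$ on the set where the weighted solution is close to its maximum (Proposition \ref{p:local}). The case $s=\infty$ needs only the usual $L^2$ Carleman estimate, and we claim no novelty for it. The examples in Theorem \ref{t:sharp} use the switching between modes which is familiar from \cite{Me92, DZZ}, but we confine it to thin waveguides. Theorem \ref{t:gauss} is proved by correcting an explicit approximate solution. A real density suffices for the correction because oscillations at twice the local frequency couple a wave to its complex conjugate (Lemma \ref{l:wave}).
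\end{rem}

\begin{rem}
For $d/2<s<(d+2)/2$ we do not determine the optimal exponent. Our results place it between $\frac{2s}{2s-d+2}$ and $\frac s{2s-d}$. We do not treat the endpoint $s=d/2$ or strong unique continuation. When $d\ge3$, the potentials in Theorem \ref{t:sharp} are complex matrices. However, the solution in Theorem \ref{t:gauss} can be extended trivially to $\R^d$ and rescaled. This shows that $\gamma_\infty=1$ is optimal for positive scalar potentials in every dimension.
\end{rem}

\section{Three-ball inequality: Proof of Theorem \ref{t:three}}
We first reduce \eqref{e:main} to a first order system; compare the reductions in \cite{LNUW, KLW}. Regard $u$ as a $1$-form and let $\D=\dd+\dd^\ast=\sum_jA_j\p_j$ be the Hodge--Dirac operator. The matrices $A_j$ are skew-symmetric and satisfy $A_jA_l+A_lA_j=-2\delta_{jl}$. Hence $\D^2=-\Delta$ and $\|\D v\|_2=\|\nabla v\|_2$. With summation over $j$,
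\[	\p_j(\mu\p_iu_j)=\p_i(\mu\,\div u)+\p_j\mu\,\p_iu_j-\p_i\mu\,\div u.	\]
Therefore
\begin{equation}\label{e:hodge}
	-\Delta^\ast u=\dd^\ast(\mu\,\dd u)+\dd\big((\lambda+2\mu)\dd^\ast u\big)+O(|\nabla u|).
\end{equation}
Put $w=\mu\,\dd u+(\lambda+2\mu)\dd^\ast u$. Since $\dd(\mu\,\dd u)=\dd\mu\wedge\dd u$, we obtain
\begin{equation}\label{e:system}
	|\D u|\lesssim|w|\lesssim|\nabla u|,\qquad \D w=Vu+O(|\nabla u|).
\end{equation}
Let $B'\Subset B$ be concentric balls and let $\phi$ be a cutoff function between them. Testing \eqref{e:hodge} against $\phi^2\bar u$ and using the Gagliardo--Nirenberg inequality gives the Caccioppoli inequality
\begin{equation}\label{e:cacc}
	\|u\|_{H^1(B')}\lesssim M^C\|u\|_{L^2(B)}.
\end{equation}

\subsection*{Estimates for the conjugated operator}
Let $s<\infty$ and $q=2s/(s-1)$, so that $\frac12-\frac1q=\frac1{2s}$. For $1\le\delta\le\tau$ we set
\[	\D_0=\D-\tau A_1,\quad \Sigma=\{\xi\colon\xi_1=0,\ |\xi|=\tau\},\quad \kappa_\delta=\delta^{\frac{d+2}2}\tau^{\frac{d-2}2}.	\]
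Let $P_\delta$ be the Fourier projection to $\{\dist(\xi,\Sigma)\le\delta\}$, and let $\Lambda_\delta$ be the multiplier $\delta+\dist(\xi,\Sigma)$. Multipliers of this kind are used in \cite{HT}. The square of the symbol of $\D_0$ is the scalar $|\xi|^2-\tau^2+2i\tau\xi_1$, whose modulus is $\gtrsim(\tau+|\xi|)\dist(\xi,\Sigma)$. Thus
\begin{equation}\label{e:symbol}
	\dist(\xi,\Sigma)|\widehat f(\xi)|\lesssim|\widehat{\D_0f}(\xi)|.
\end{equation}

\begin{lem}\label{l:st}
We have $\|P_\delta f\|_q\lesssim\kappa_\delta^{\frac1{2s}}\|f\|_2$ and $\|f\|_q\lesssim\delta^{-1}\kappa_\delta^{\frac1{2s}}\|\Lambda_\delta f\|_2$.
\end{lem}
\begin{proof}
If $d=2$ or $\delta\approx\tau$, the first estimate is Bernstein's inequality. Otherwise we use the Stein--Tomas theorem for $S^{d-2}\subset\R^{d-1}$, that is, $\|\widehat{g\,d\sigma}\|_{2d/(d-2)}\lesssim\|g\|_{L^2(S^{d-2})}$ (\cite[Chapter IX]{St93}). Together with Bernstein's inequality in $x_1$ it gives
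\[	\|P_\delta f\|_{\frac{2d}{d-2}}\lesssim\delta^{\frac1d}(\delta/\tau)^{\frac12}\tau^{\frac{d-1}d}\|f\|_2=\kappa_\delta^{\frac1d}\|f\|_2.	\]
The first estimate follows by interpolation with the $L^2$ bound.

For the second, decompose $f$ into pieces on which $\delta+\dist(\xi,\Sigma)\approx\nu$ with $\nu$ dyadic. The pieces with $\nu\le\tau$ contribute $\nu^{-1}\kappa_\nu^{1/2s}\|\Lambda_\delta f\|_2$. The others contribute $\nu^{-1+d/2s}\|\Lambda_\delta f\|_2$ by Bernstein's inequality. Since $4s>2d\ge d+2$, these bounds decay geometrically in $\nu$.
\end{proof}

We also need the classical $L^2$ Carleman estimate, with its dependence on the convexity parameter.

\begin{lem}\label{l:carleman}
There is $C=C(d)$ with the following property. Let $\beta\ge C$, $\tau\ge C\beta$, and $Q(x)=\tau x_1+\frac12Hx\cdot x$, where the real symmetric matrix $H$ satisfies
\begin{equation}\label{e:H}
	-5\tau\le H\le5\beta\tau,\qquad H_{11}\ge\beta\tau/3.
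\end{equation}
Set $\D_Q=e^Q\D e^{-Q}$. Then $\beta\tau\|v\|_2^2\le C\|\D_Qv\|_2^2$ for all $v\in H^1$ supported in $B_{1/(C\beta)}$.
\end{lem}
\begin{proof}
Let $v'$ be the convolution of $v$ with a standard mollifier of radius $1/(4\tau)$. On the supports of $v$ and $v'$ we have $|\nabla Q|\le2\tau$ and $H\nabla Q\cdot\nabla Q\ge\beta\tau^3/4$. Write $e^Q\Delta e^{-Q}=S-T$, where $S=\Delta+|\nabla Q|^2$ and $T=2\nabla Q\cdot\nabla+\Delta Q$. Integration by parts gives
\[	\|\D_Q^2v'\|_2^2=\|Sv'\|_2^2+\|Tv'\|_2^2+4\int H\nabla v'\cdot\nabla\overline{v'}+4\int(H\nabla Q\cdot\nabla Q)|v'|^2.	\]
Since $\|\nabla v'\|_2^2\le4\tau^2\|v'\|_2^2+\|Sv'\|_2\|v'\|_2$, the right side is $\gtrsim\beta\tau^3\|v'\|_2^2$.

The commutator of $\D_Q$ with the mollifier is convolution with a kernel of $L^1$ norm $O(\beta)$, whose gradient has $L^1$ norm $O(\beta\tau)$. Hence $\|\D_Q^2v'\|_2\lesssim\tau\|\D_Qv\|_2+\beta\tau\|v\|_2$. Also,
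\[	\|v-v'\|_2\le(4\tau)^{-1}\|\nabla v\|_2\le\tfrac12\|v\|_2+(4\tau)^{-1}\|\D_Qv\|_2.	\]
Combining these estimates, $\beta\tau\|v\|_2^2\lesssim\|\D_Qv\|_2^2+\beta^2\|v\|_2^2$. The last term is absorbed because $\tau\ge C\beta$.
\end{proof}

\subsection*{The potential near a maximum of the weighted solution}
We fix, in this order, a large $\beta=\beta(d,\delta_0)$, a small $\eta>0$, and a large $N=N(d)$. Then $k\ge M$ is taken large, and $L:=\log k$. Let
\[	\Omega=\{1/4\le|x|\le5/2\},\qquad \Omega'=\{3/8\le|x|\le19/8\}.	\]
For $a\in\R^d$ with $|a|\le\eta k$ we define
\begin{gather*}
	\varphi_a(x)=k|x|^{-\beta}+a\cdot x,\qquad G_a(x)=e^{\varphi_a(x)}\|u\|_{H^1(B(x,1/k))},\\
	\Gamma_a=\{x\in\Omega\colon G_a(x)\ge k^{-N}\max\nolimits_\Omega G_a\}.
\end{gather*}

\begin{prop}\label{p:local}
Suppose that $\max_\Omega G_a$ is positive and is attained at a point $x_0\in\Omega'$. If $s<\infty$, then
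\begin{equation}\label{e:local}
	\int_{\Gamma_a}|V|^s\,dx\gtrsim L^{-s}\,\frac{k^{s/\gamma_s-d}}{|\Gamma_a|+k^{-d}}.
\end{equation}
If $s=\infty$, then $k\lesssim M$.
\end{prop}

\begin{proof}
Move the origin to $x_0$ and rotate so that $\nabla\varphi_a(0)=\tau e_1$. Then $\tau\approx k$. Let $Q$ be the second order Taylor polynomial of $\varphi_a-\varphi_a(0)-\eta k|x|^2$. On the sphere of radius $t\in[1/4,5/2]$, the Hessian of $|x|^{-\beta}$ divided by the length of its gradient has radial eigenvalue $(\beta+1)/t$ and tangential eigenvalues $-1/t$. Hence \eqref{e:H} holds if $\eta$ is small.

Normalize $\|u\|_{H^1(B_{1/k})}=1$, and put
\[	r=(NL/\eta k)^{1/2},\qquad U=\chi(|x|/r)e^Qu,\qquad W=\chi(|x|/r)e^Qw.	\]
Then $\|U\|_{H^1}\gtrsim k^{-1}$. Since $kr^3\lesssim1$,
\[	e^{Q(x)}\|u\|_{H^1(B(x,1/k))}\lesssim e^{-\eta k|x|^2}G_a(x)/G_a(0),\quad x\in B_{2r}.	\]
The right side is at most $k^{-N}$ if $|x|\ge r$ or $x\notin\Gamma_a$. These points are covered by $O(k^d)$ balls of radius $1/k$ centered among them, and $e^Q$ is essentially constant on each ball.

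Let $\varepsilon$ denote any quantity which is $O(k^{C-N})$ with $C=C(d)$. By the previous paragraph and the Sobolev inequality, the norms $\|U\|_2$, $\|U\|_q$, and $\|W\|_2$ over the complement of $\Gamma_a$ are of size $\varepsilon$. The same is true of the $L^2$ norms of all terms in which the cutoff is differentiated. Thus \eqref{e:system} yields $\D_QW=F+F'$ with $F=VU$, and
\begin{gather}
	\|\D_QU\|_2\le C_0\|W\|_2+\varepsilon,\qquad \|F'\|_2\le C_0(\tau\|U\|_2+\|W\|_2)+\varepsilon,\label{e:UW}\\
	\|F\|_{q'}\le\|V\|_{L^s(\Gamma_a)}\|U\|_q+\varepsilon.\label{e:F}
\end{gather}
Here and below, $C_0$ denotes constants which depend only on $d$ and $\delta_0$. Lemma \ref{l:carleman} gives
\begin{equation}\label{e:U}
	(\beta\tau)^{\frac12}\|U\|_2\le C_0\|W\|_2+\varepsilon,\qquad (\beta\tau)^{-\frac12}\|F'\|_2\le C_0\beta^{-1}\|W\|_2+\varepsilon.
\end{equation}
If $s=\infty$ and $M\le\tau$, then $F$ satisfies the same bound as $F'$. Applying Lemma \ref{l:carleman} to $W$, we then find that $\|W\|_2$ and $\|U\|_{H^1}$ are of size $\varepsilon$. This is impossible for large $N$, so the assertion for $s=\infty$ follows.

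Let $s<\infty$. Define $\delta'$ by $\kappa_{\delta'}=c/(|\Gamma_a|+\tau^{-d})$ with $c$ small, and set
\[	\delta=\max\{\delta',\,C_1(L\tau)^{1/2}\}\le\tau	\]
with $C_1$ large. On $B_{4r}$ the matrix $\D_Q-\D_0$ has norm $\lesssim(L\tau)^{1/2}\le\delta/C_1$. We claim that
\begin{equation}\label{e:claim}
	\|\Lambda_\delta U\|_2\lesssim L^{\frac12}\|W\|_2+\varepsilon,\qquad \|W\|_2\lesssim L^{\frac12}\|\Lambda_\delta^{-1}F\|_2+\varepsilon.
\end{equation}

\emph{Case 1: $\delta=\delta'$.} Let $v$ be $U$ or $W$. By the dual form of Lemma \ref{l:st} and H\"older's inequality on $\Gamma_a$,
\[	\|P_\delta v\|_2\le C(\kappa_\delta|\Gamma_a|)^{\frac1{2s}}\|v\|_2+\varepsilon\le\tfrac12\|v\|_2+\varepsilon.	\]
So $\|v\|_2\le2\|(1-P_\delta)v\|_2+\varepsilon$. By \eqref{e:symbol} and \eqref{e:UW} we get
\begin{align*}
	\|\Lambda_\delta U\|_2&\lesssim\|\D_0U\|_2+\varepsilon\lesssim\|W\|_2+C_1^{-1}\delta\|U\|_2+\varepsilon,\\
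	\|W\|_2&\lesssim\|\Lambda_\delta^{-1}\D_0W\|_2+\varepsilon\lesssim\|\Lambda_\delta^{-1}F\|_2+\tau\delta^{-1}\|U\|_2+C_1^{-1}\|W\|_2+\varepsilon.
\end{align*}
For large $C_1$ the first line gives $\delta\|U\|_2\le\|\Lambda_\delta U\|_2\lesssim\|W\|_2+\varepsilon$. Since $\tau\delta^{-2}\le C_1^{-2}$, the second line then gives \eqref{e:claim}.

\emph{Case 2: $\delta=C_1(L\tau)^{1/2}$.} We have $\|\Lambda_\delta U\|_2\lesssim\delta\|U\|_2+\|\D_QU\|_2$, so the first estimate follows from \eqref{e:UW} and \eqref{e:U}. For the second, let $Y=\chi(|x|/2r)\D_0^{-1}(1-P_\delta)F$. The cutoff equals $1$ on the support of $F$, and $r^{-1}\lesssim\delta$. Hence \eqref{e:symbol} implies
\[	\delta\|Y\|_2+\|\D_QY-F\|_2\lesssim\delta\|\Lambda_\delta^{-1}F\|_2.	\]
In particular $\D_Q(W-Y)\in L^2$, so $W-Y\in H^1$. Lemma \ref{l:carleman} and \eqref{e:U} give
\[	\|W\|_2\le C_0\beta^{-1}\|W\|_2+CL^{\frac12}\|\Lambda_\delta^{-1}F\|_2+\varepsilon.	\]
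This proves \eqref{e:claim} if $\beta\ge2C_0$.

Now we combine \eqref{e:claim} and \eqref{e:F} with Lemma \ref{l:st} and its dual:
\[	\|\Lambda_\delta U\|_2\lesssim L\delta^{-2}\kappa_\delta^{\frac1s}\|V\|_{L^s(\Gamma_a)}\|\Lambda_\delta U\|_2+\varepsilon.	\]
Since $\|\Lambda_\delta U\|_2\gtrsim\tau^{-1}\|U\|_{H^1}\gtrsim k^{-2}$, the term $\varepsilon$ can be dropped. Therefore
\[	\int_{\Gamma_a}|V|^s\,dx\gtrsim L^{-s}\delta^{2s}\kappa_\delta^{-1}=L^{-s}\delta^{2s-d-2}\tau^{2-d}\kappa_\delta.	\]
We have $\kappa_\delta\gtrsim(|\Gamma_a|+k^{-d})^{-1}$. Using $\delta\ge\tau^{1/2}$ when $2s\ge d+2$, and $\delta\le\tau$ otherwise, we obtain \eqref{e:local}.
\end{proof}

\subsection*{Proof of Theorem \ref{t:three}}
We recall Wolff's lemma for compactly supported measures (\cite[Lemma 1]{Wo92}; see also \cite[Lemma 2.1]{CET}).

\begin{lem}\label{l:wolff}
Let $\sigma$ be a nonzero finite positive measure on $\R^d$ with compact support, let $d\sigma_b=e^{b\cdot x}d\sigma$, and let $\mathcal B$ be a convex body. There are points $b_j\in\mathcal B$ and disjoint convex sets $E_j$ such that $\sum_j|E_j|^{-1}\ge C^{-1}|\mathcal B|$ and
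\[	\sigma_{b_j}(\R^d\setminus(1+T)E_j)\le\tfrac12e^{-T/C}\sigma_{b_j}(\R^d),\quad T\ge0.	\]
Here $C=C(d)$, and $E_j$ is dilated about its barycenter.
\end{lem}

We claim that for every $k\ge CK$ there is $a$ with $|a|\le\eta k$ such that $\max_\Omega G_a$ is attained in $\Omega\setminus\Omega'$. If not, Proposition \ref{p:local} applies to every $a$. For $s=\infty$ this is already a contradiction.

For $s<\infty$, let $d\nu=(|V|^s+1)\mathbf 1_\Omega\,dx$. We apply Lemma \ref{l:wolff} with $d\sigma=G_0^{1/L}d\nu$ and $\mathcal B=\{|b|\le\eta k/L\}$, and we put $a_j=Lb_j$. Up to a constant factor, $\sigma_{b_j}$ is the measure $(G_{a_j}/\max_\Omega G_{a_j})^{1/L}\nu$. This measure is at most $\nu$, and it is at least $e^{-N}\nu$ on $\Gamma_{a_j}$. Taking $T=0$ gives
\[	\nu(E_j)\gtrsim\nu(\Gamma_{a_j}).	\]
Since $\nu(\Omega)\lesssim k^s$, taking $T$ to be a large multiple of $L$ gives $|\Gamma_{a_j}\setminus(1+T)E_j|\le k^{-d}$. Hence $|\Gamma_{a_j}|\lesssim L^d|E_j|+k^{-d}$. By \eqref{e:local} and the disjointness of the sets $E_j$,
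\[	M^s\gtrsim\sum_j\nu(E_j)\gtrsim L^{-s-d}k^{s/\gamma_s-d}\sum_j\frac1{|E_j|+k^{-d}}\gtrsim L^{-s-2d}k^{s/\gamma_s}.	\]
As $2d<4s$, this implies $k\lesssim(ML^5)^{\gamma_s}$, which is false for $k\ge CK$. The claim follows.

With this $a$, for $1/2\le|x|\le2$ we have
\[	\|u\|_{H^1(B(x,1/k))}\le e^{5\eta k}\Big(e^{4^\beta k}\|u\|_{H^1(B_{1/2})}+e^{-(2^{-\beta}-(19/8)^{-\beta})k}\|u\|_{H^1(B_{11/4})}\Big).	\]
We sum over $O(k^d)$ balls and use \eqref{e:cacc}. If $\eta$ was chosen small enough, then
\[	\|u\|_{L^2(B_2)}\le e^{Ck}\|u\|_{L^2(B_1)}+e^{-ck}\|u\|_{L^2(B_3)},\quad k\ge CK.	\]
Optimizing in $k$ proves \eqref{e:three}. The last assertion of the theorem follows by scaling and a chain of balls. \qed

\section{Sharpness of the exponent: Proof of Theorem \ref{t:sharp}}
If $d=2$, we take $u(k^{1/2}(x-x_0))$, where $u$ is the solution in Theorem \ref{t:gauss} and $|x_0|=3/2$. So let $n=d-2\ge1$, and write $x=(t,x_2,y)\in\R\times\R\times\R^n$ with $|t|\le3$. Fix $A>0$ with $e^{-A}<\alpha/2$. We will construct a smooth nonvanishing field $u$ such that
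\begin{equation}\label{e:goal}
	\log|u|=-ke^{-At}+O(k^{1/2}),\qquad |\Delta^\ast u|\lesssim(1+k\mathbf 1_X)|u|,
\end{equation}
where $|X\cap B_3|\lesssim(k^{-1/2}\log k)^n$.

This suffices. The matrix $V=-(\Delta^\ast u)\bar u^t/|u|^2$ has the required $L^s$ norms. Moreover, $\log\|u\|_{L^2(B_j)}=-ke^{-jA}+o(k)$ for $j=1,2,3$, and $\alpha e^{-A}-e^{-2A}>0$.

We set $\ell=k^{-1/4}$, $\varkappa=k^{3/4}$, and $r=|y|$. The field $u$ will be a sum of translates of two waves.

\subsubsection*{The outer wave}
Let $z=t+i(r-3\ell)$ and $F(z)=\exp(-ke^{-Az})$. The function
\[	\Psi(t,r):=\log|F(z)|=-ke^{-At}\cos(A(3\ell-r))	\]
satisfies
\begin{equation}\label{e:Psi}
	\Psi=-ke^{-At}+O(k^{1/2}),\qquad -\p_r\Psi\approx\varkappa,\qquad 0\le r\le2\ell.
\end{equation}
Put $\theta=(n-1)/2$. For holomorphic $f$ we have
\[	\Delta\big(r^{-\theta-j}f(z)\big)=(\theta+j)(j+1-\theta)r^{-\theta-j-2}f(z)-2ij\,r^{-\theta-j-1}f'(z).	\]
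Accordingly, we define $c_0=1$, $2i(j+1)c_{j+1}=(\theta+j)(j+1-\theta)c_j$, and
\[	h=k^{-7}\sum_{j=0}^6c_jr^{-\theta-j}F^{(6-j)}(z),\qquad v=\chi(r/\ell)(1-\chi(\varkappa r))\nabla h.	\]
Then $\Delta h$ is a constant multiple of $k^{-7}r^{-\theta-8}F$, and $\Delta^\ast\nabla h=(\lambda+2\mu)\nabla\Delta h$. On the support of $v$ we have $kr\ge k^{1/4}$ and $k^{-6}r^{-8}\le1$. Consequently, $v$ is a scalar multiple of a vector of the form $e_1+iy/r+O(k^{-1/4})$, and
\begin{equation}\label{e:v}
	|v|\approx r^{-\theta}e^\Psi,\qquad |\Delta^\ast v|\lesssim|v|\qquad\text{for }\ 2/\varkappa\le r\le3\ell/2.
\end{equation}
On the whole support we have $k^2|v|+|\Delta^\ast v|\lesssim k^{2+\theta}e^\Psi$.

\subsubsection*{The guided wave}
Let $\psi(t)=\Psi(t,0)$ and $t_j=jk^{-1/2}$. Choose $C_1$ so that $-\p_r\Psi\le(C_1-1)\varkappa$ in \eqref{e:Psi}, and define
\[	H=k^ne^{-C_1\sqrt{1+\varkappa^2r^2}}\sum_{j\in\mathbb Z}\chi\big(2|k^{1/2}t-j|\big)\,e^{\psi(t_j)+\psi'(t_j)(t-t_j+(-1)^jix_2)}.	\]
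At each point at most two terms are nonzero, they are consecutive, and one of their cutoffs equals $1$. The exponentials in the sum are harmonic. Each has modulus $\approx e^{\psi(t)}$ on the support of its cutoff, because $|\psi''|\lesssim k$.

We use the Galerkin representation
\[	g_0=(\lambda+2\mu)(\Delta H)e_1-(\lambda+\mu)\nabla\p_tH,\qquad \Delta^\ast g_0=\mu(\lambda+2\mu)(\Delta^2H)e_1.	\]
A derivative of the amplitude in $t$ costs $k^{1/2}$, and one in $y$ costs $k^{3/4}$. Since $\psi'\approx k$, each application of $\Delta$ to $H$ costs $k^{3/2}$. The leading terms of $g_0$ arise when both derivatives in $\nabla\p_tH$ fall on the exponentials. They point in the independent directions $e_1\pm ie_2$, and they are nonzero because $\lambda+\mu\ne0$. The remaining terms are smaller by a factor $k^{-1/4}$. Hence
\begin{equation}\label{e:g}
	|g_0|\approx k^{n+2}e^{\psi(t)-C_1\varkappa r},\qquad |\Delta^\ast g_0|\lesssim k|g_0|.
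\end{equation}

Let $R=(n+4)\varkappa^{-1}\log k$ and $g=\chi(r/R)g_0$. Each wave is cut off only where the other dominates. Indeed, for $r\le2/\varkappa$ we have $|\Delta^\ast v|\lesssim k^{2+\theta}e^\psi\lesssim|g|$. For $R\le r\le2R$ we have
\[	|\Delta^\ast g|\lesssim k^2|g_0|\lesssim k^{n+4}e^{\Psi-\varkappa r}\lesssim|v|.	\]
The three vectors $e_1\pm ie_2$ and $e_1+iy/r$ are uniformly linearly independent, so $|v+g|\approx|v|+|g|$. Together with \eqref{e:v} and \eqref{e:g}, this gives
\begin{equation}\label{e:tube}
	e^\Psi\lesssim|v+g|\lesssim k^{n+2}e^\Psi,\qquad |\Delta^\ast(v+g)|\lesssim k|v+g|\qquad\text{for }\ r\le2R.
\end{equation}

\subsubsection*{Summation over a lattice}
Let $\mathcal L\subset\R^n$ be a lattice with covering radius $1$ whose Delaunay cells are simplices. A multiple of $A_n^\ast$ will do (see \cite{CS}). We set
\[	u(t,x_2,y)=\sum_{p\in\ell\mathcal L}(v+g)(t,x_2,y-p).	\]
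From now on let $r=\dist(y,\ell\mathcal L)\le\ell$.

The points of $\ell\mathcal L$ nearest to $y$ are affinely independent and equidistant from $y$. Hence the corresponding vectors $e_1+i(y-p)/|y-p|$ are linearly independent. By compactness there is $\eta\in(0,1/2)$ such that these vectors remain uniformly independent when $p$ runs over all points with $|y-p|\le r+\eta\ell$. We take $\eta$ so small that there is only one such $p$ when $r\le2R$.

By \eqref{e:Psi}, all the other terms, and their images under $\Delta^\ast$, are $O(e^{\Psi(t,r)-ck^{1/2}})$. Therefore \eqref{e:v} gives $|u|\approx r^{-\theta}e^{\Psi}$ and $|\Delta^\ast u|\lesssim|u|$ when $r>2R$. On $X=\{r\le2R\}$, the estimates \eqref{e:tube} hold for $u$. Since $|X\cap B_3|\lesssim(R/\ell)^n\approx(k^{-1/2}\log k)^n$, we have proved \eqref{e:goal}. \qed

\section{Gaussian decay: Proof of Theorem \ref{t:gauss}}
We identify points and real vectors of $\R^2$ with complex numbers, and write $z=x_1+ix_2$ and $\p=\p_z$. Linear will mean real linear. With $a=2(\lambda+3\mu)$ and $b=2(\lambda+\mu)$, we have $0<|b|<a$ and
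\[	\Delta^\ast u=a\,\p\bar\p u+b\,\overline{\p^2u}.	\]
The Galerkin operator $\G G:=a\,\p\bar\p G-b\,\overline{\p^2G}$ satisfies, for real $\omega$,
\begin{equation}\label{e:galerkin}
	(\Delta^\ast+\omega^2)(\G+\omega^2)=(a^2-b^2)\p^2\bar\p^2+2a\omega^2\p\bar\p+\omega^4.
\end{equation}

\subsection*{The linearized equation}
We regard both the displacement and the real density as unknowns. We begin with two model problems.

\begin{lem}\label{l:wave}
There is a linear map $f\mapsto(w,\varrho)$, defined for $e^{x_1}f\in L^\infty(\R^2)$, such that $\varrho$ is real and
\[	\Delta^\ast w+\varrho\,e^{-\bar z}=f,\qquad e^{x_1}(|w|+|\nabla w|)+|\varrho|\lesssim\|e^{x_1}f\|_\infty.	\]
Moreover, $(a^2-b^2)\p^2\bar\p^2$ has a fundamental solution $\Phi$ with $|\nabla^j\Phi|\le C_j|z|e^{-x_1}$ for $|z|\ge1$ and $j\ge0$.
\end{lem}
\begin{proof}
Using smooth frequency cutoffs, write $f=e^{-\bar z}f_++e^{-z}f_-+e^{-x_1}f_0$ with $f_\pm$ and $f_0$ bounded. We arrange that $\widehat{f_\pm}$ are supported in $B_{1/2}$ and that $\widehat{f_0}$ vanishes on $B(\pm e_2,1/4)$. The multiplier $\p-1$ does not vanish on $B_1$, so we may put $g=b^{-1}(\p-1)^{-2}\overline{f_+}$. Then
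\[	\Delta^\ast(e^{-z}g)=e^{-\bar z}f_++a\,e^{-z}(\p-1)\bar\p g.	\]
Next let $f_1=f_--a(\p-1)\bar\p g$ and $\varrho=2\,\real(f_1e^{-2ix_2})$. Then
\[	\varrho\,e^{-\bar z}=e^{-z}f_1+e^{-x_1+3ix_2}\overline{f_1}.	\]
It remains to solve $\Delta^\ast w_2=e^{-x_1}f_2$, where $f_2=f_0-e^{3ix_2}\overline{f_1}$ has no frequencies in $B(\pm e_2,1/4)$.

The symbol $P=1-|\xi|^2-2i\xi_1$ of $e^{x_1}\Delta e^{-x_1}$ vanishes only at $\pm e_2$. By \eqref{e:galerkin} we can therefore take $w_2=16(a^2-b^2)^{-1}\G(e^{-x_1}P(D)^{-2}f_2)$, and $w=e^{-z}g+w_2$. The multipliers which produce $e^{x_1}w_2$ and $e^{x_1}\nabla w_2$ are smooth symbols of negative order. Their kernels are integrable, and the bounds follow.

For the last assertion, note that $1/P$ is locally integrable. Near $\pm e_2$, choose a smooth complex vector field $Z$ with $ZP=-1$. The distribution $Z(1/P)$ satisfies $P^2Z(1/P)=1$, and we use it to define $P^{-2}$. The part of $P^{-2}$ near $\pm e_2$ has inverse Fourier transform $O(1+|z|)$, together with all derivatives. The remaining part is a smooth symbol.
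\end{proof}

By translations, rotations, and dilations, Lemma \ref{l:wave} applies with $e^{-\bar z}$ replaced by any wave $Ae^{-\overline{\zeta z}}$ with $A,\zeta\in\mathbb C\setminus\{0\}$. The second model will be used near the origin.

\begin{lem}\label{l:core}
For every integer $m\ge2$ there are a disc $D=B_{r_0}\subset B_1$, real numbers $E>0$ and $|c_\ast|\le1/10$, and a $C^1$ solution of $(\Delta^\ast+E\mathbf 1_D)u_\ast=0$ such that
\[	u_\ast=\G\big(z^{-m}(\bar z+c_\ast/z)\big)\quad\text{outside }D.	\]
Furthermore, there is a linear map $f\mapsto(w,\varrho)$, defined for bounded $f$ supported in $B_4$, such that $\varrho$ is real and supported in $\overline D$, and
\[	(\Delta^\ast+E\mathbf 1_D)w+\varrho u_\ast=f,\qquad (1+|z|)^{m+2}(|w|+|\nabla w|)+|\varrho|\le C_m\|f\|_\infty.	\]
\end{lem}
\begin{proof}
Let $\mathcal K$ be convolution with the Kelvin fundamental matrix of $-\Delta^\ast$. Both $\Delta^\ast$ and $\mathcal K$ preserve the class of fields $f_1(r)e^{i(m+3)\theta}+f_2(r)e^{-i(m+1)\theta}$ with $f_1,f_2$ real. In this class, the solutions of $\Delta^\ast u=0$ in $|z|>1$ form a space of dimension four. It is spanned by two polynomials and by
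\[	J=\G(\bar zz^{-m})=-am\,z^{-m-1}-bm(m+1)z\bar z^{-m-2}\quad\text{and}\quad\G(z^{-m-1}).	\]
So, for $f\in L^2(B_1)$ in the class, $\mathcal Kf=c_1(f)J+c_2(f)\G(z^{-m-1})$ outside $B_1$. The bounded functional $c_1$ is nonzero, as one sees by cutting off $J$ near the origin.

On this class, $\mathbf 1_{B_1}\mathcal K\mathbf 1_{B_1}$ is compact and positive definite, so its eigenfunctions are complete. Thus some eigenfunction $f$ has $c_1(f)=1$. We obtain $u_\ast$ from $\mathcal Kf$ by a dilation, which multiplies the ratio $c_2/c_1$ by $r_0^2$. Outside $D$,
\[	\div u_\ast+i\,\mathrm{curl}\,u_\ast=2\p u_\ast=2m(m+1)(az^{-m-2}-b\bar z^{-m-2}).	\]
Since $|b|<a$ and $u_\ast\in C^1$, neither $\div u_\ast$ nor $\mathrm{curl}\,u_\ast$ vanishes identically in $D$.

Let $\mathcal P$ be the space of polynomial solutions of $\Delta^\ast u=0$ of degree at most $m+1$. Let $\mathcal X\subset L^4(B_4)$ be its annihilator. By Taylor expansion of the kernel, $|\mathcal Kg|+|\nabla\mathcal Kg|\le C_m(1+|z|)^{-m-2}\|g\|_4$ for $g\in\mathcal X$. We look for $w=-\mathcal Kg$, and so we must solve
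\[	g-E\mathbf 1_D\mathcal Kg+\varrho u_\ast=f,\qquad g\in\mathcal X,\quad\varrho\in C(\overline D;\R).	\]
The operator acting on $g$ is Fredholm from $\mathcal X$ to $L^4(B_4)$. It is therefore enough to show that a field $v\in L^{4/3}(B_4)$ which annihilates all the left sides is zero. A bounded linear right inverse is then obtained by restricting $\varrho$ to a finite dimensional subspace.

Such a field satisfies
\[	v-E\mathcal K(\mathbf 1_Dv)\in\mathcal P\ \text{ on }B_4,\qquad v\cdot u_\ast=0\ \text{ on }D,	\]
where the dot is the real scalar product. The first condition defines a finite dimensional, rotation invariant space. So $v$ has finitely many angular frequencies, and $(\Delta^\ast+E)v=0$ in $D$. Hence $v=\nabla\phi_1+\nabla^\perp\phi_2$ in $D$. Here $\phi_1$ and $\phi_2$ are multiples of $\div v$ and $\mathrm{curl}\,v$, and they are finite Fourier--Bessel sums with wave numbers $k_1=\sqrt{E/(\lambda+2\mu)}$ and $k_2=\sqrt{E/\mu}$.

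This formula continues $v|_D$ analytically to the plane. As $r\to\infty$, the continuation equals
\[	r^{-1/2}\big(\real(A_1(\theta)e^{ik_1r})\,e_r+\real(A_2(\theta)e^{ik_2r})\,e_\theta\big)+O(r^{-3/2}),	\]
where the trigonometric polynomial $A_j$ determines $\phi_j$. The same holds for $u_\ast|_D$, with polynomials $A_1^\ast$ and $A_2^\ast$ which are both nonzero. The identity $v\cdot u_\ast=0$ persists for the continuations. Since $k_1\ne k_2$, the coefficient of $r^{-1}e^{2ik_jr}$ in it gives $A_jA_j^\ast=0$. So $A_1=A_2=0$ and $v=0$ in $D$. Then $v\in\mathcal P$, and hence $v=0$.
\end{proof}

\subsection*{An approximate solution}
We choose a large $\omega$, then a large integer $m\ge\omega^8$, and then a small $h>0$. Implicit constants and constants denoted by $C$ do not depend on these three parameters. Constants $C_m$ may depend on $\omega$ and $m$, but not on $h$.

Let $\mathcal L=\sqrt{\pi/2}\,(\mathbb Z+i\mathbb Z)$, and let $\sigma$ be its Weierstrass function. It is odd and entire, it has simple zeros exactly on $\mathcal L$, and $\sigma(z+p)=\pm e^{2\bar pz+|p|^2}\sigma(z)$ for $p\in\mathcal L$. We put
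\[	\Theta(z)=e^{-2|z|^2}\,\overline{\sigma(z)}=\bar z+O(|z|^3).	\]
For $p\in\mathcal L$ the quasi-periodicity of $\sigma$ gives
\[	z^{-m}\Theta(z)=H_p(z)\Theta(z-p),\qquad H_p(z)=\pm z^{-m}e^{|p|^2-2\bar pz}.	\]
Let $\ell(z)=\dist(z,\mathcal L)$ and $k(z)=m/|z|+2|z|\ge\sqrt m$. Near the square cell centered at $p$ we have $|H_p|\approx|z|^{-m}e^{-|z|^2}$. There the function $\zeta:=-H_p'/H_p=m/z+2\bar p$ satisfies $|\zeta|=k+O(1)$ and $|\zeta'|\le k/|z|$.

On this cell we define $G=H_p\Theta_p$, where
\begin{align*}
	\Theta_p(z)&=\Theta(z-p)+c_p\,\chi(4|z-p|)(\bar z-\bar p)^2,\qquad p\ne0,\\
	\Theta_0(z)&=\Theta(z)+\chi(|z|/h)(\bar z-\Theta(z))+c_\ast h^2\chi(4|z|)/z,
\end{align*}
and
\[	c_p=-\frac{a\omega^2H_p'(p)}{(a^2-b^2)H_p''(p)}=O\big(\omega^2/k(p)\big).	\]
The modifications are supported in the interior of the cells, so $G$ is smooth away from the origin. For $|z|\ge h$ we have $|\Theta_p|\approx\ell$ and $|\nabla\Theta_p|+\ell|\nabla^2\Theta_p|\lesssim1$.

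For $r_0h\le|z|\le h$ we have $G(z)=h^{1-m}G_\ast(z/h)$, where $G_\ast=z^{-m}(\bar z+c_\ast/z)$. We redefine $G_\ast$ inside $D$ so that it becomes smooth, and we set
\[	u_0=\begin{cases}(\G+\omega^2)G&\text{outside }hD,\\ h^{-m-1}u_\ast(z/h)+\omega^2h^{1-m}G_\ast(z/h)&\text{in }hD,\end{cases}\qquad \rho_0=\omega^2+Eh^{-2}\mathbf 1_{hD}.	\]
The two formulas agree on $B_h\setminus hD$. We measure sizes with the weight
\[	\m(z)=(k^2\ell+k)|z|^{-m}e^{-|z|^2}\ \text{ for }|z|\ge h,\qquad \m(z)=C_mh^{-m-1}\ \text{ for }|z|<h,	\]
and we write $\|f\|=\|f/\m\|_\infty$.

\begin{lem}\label{l:approx}
Let $e=(\Delta^\ast+\rho_0)u_0$. If the constant $C_m$ in the definition of $\m$ is large enough, then $\|u_0\|+\|e\|\lesssim1$. Moreover, let $R\ge1$, $|z_0|\ge4h$, and $k\ell(z_0)\ge R_0\ge CR^2$. Then on $B(z_0,R/k(z_0))$ we have $|u_0|\approx\m$ and
\begin{equation}\label{e:plane}
	u_0(z)=u_0(z_0)\,e^{-\overline{\zeta(z_0)(z-z_0)}}\,\big(1+O(R^2/R_0)\big).
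\end{equation}
\end{lem}
\begin{proof}
On $B_h$, both $u_0$ and $e$ are bounded by $C_mh^{-m-1}$ by scaling. Let $|z|\ge h$. On the cell of $p\ne0$, the identity \eqref{e:galerkin} gives
\[	\frac e{H_p}=(a^2-b^2)\frac{H_p''}{H_p}\,\bar\p^2\Theta_p+2a\omega^2\frac{H_p'}{H_p}\,\bar\p\Theta_p+O(k+\omega^4).	\]
Since $\Theta$ is odd, $\bar\p^2\Theta_p(p)=2c_p$ and $\bar\p\Theta_p(p)=1$. By the choice of $c_p$, the sum of the first two terms vanishes at $p$. Its gradient is $O(k^2)$, and $\omega^4\le k$. Hence $|e|\lesssim\m$.

On the cell of $0$ we have $k|z|\ge m$ and $|\p^j\bar\p^2\Theta_0|\lesssim|z|^{1-j}$ for $j\le2$. So \eqref{e:galerkin} gives $|e|\lesssim(k^2|z|+\omega^2k+\omega^4)|H_0|\lesssim\m$.

Expanding $(\G+\omega^2)G$ in the same way, we find $|u_0|\lesssim\m$. Where $k\ell\ge1$, we also find
\[	u_0=-b\,\overline{\zeta^2H_p\Theta_p}\,\big(1+O(1/(k\ell))\big).	\]
On $B(z_0,R/k(z_0))$ the relative variation of $\zeta^2\Theta_p$ is $O(R/R_0)$. Since $|\zeta'|\le k/\ell$, the function $\log H_p$ differs there from its linear Taylor polynomial by $O(R^2/R_0)$. This proves \eqref{e:plane}.
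\end{proof}

\subsection*{Correction to an exact solution}
We now patch the solutions of the model problems together.

\begin{lem}\label{l:inverse}
There are linear maps $\mathcal W$ and $\mathcal R$, defined for $\|f\|<\infty$, such that $\mathcal Rf$ is real and
\begin{gather*}
	\|(\Delta^\ast+\rho_0)\mathcal Wf+(\mathcal Rf)u_0-f\|\le\tfrac12\|f\|,\\
	|\mathcal Rf|\le(C+C_m\mathbf 1_{hD})\|f\|,\qquad |\mathcal Wf|\le\big(Cm^{-1}\mathbf 1_{\{|z|\ge h\}}+C_mh^2\big)\m\,\|f\|.
\end{gather*}
\end{lem}
\begin{proof}
Let $\|f\|=1$. We fix large constants $R\ll R_0\ll R_1$, which do not depend on $\omega,m,h$. Let $f_0$ be the restriction of $f$ to $B_{4h}$. For $p\in\mathcal L\setminus\{0\}$, let $f_p$ be its restriction to $B(p,2R_0/k(p))$. Let $f'$ be its restriction to the remaining set $S$. On $S$ we have $k\ell\ge R_0$.

\emph{The part $f'$.} Cover $S$ by discs $D_j=B(z_j,R/k(z_j))$ with $z_j\in S$ and bounded overlap. We can do so with functions $\chi_j\in C_c^\infty(D_j)$ such that $\sum_j\chi_j=1$ on $S$ and $|\nabla^i\chi_j|\lesssim(k/R)^i$ for $i\le2$. The discs do not meet $B_{3h}$.

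Apply Lemma \ref{l:wave} to the source $\mathbf 1_{D_j}f'$ and the wave in \eqref{e:plane} with $z_0=z_j$. This gives $(w_j,\varrho_j)$ with $k^2|w_j|+k|\nabla w_j|\lesssim\m$ and $|\varrho_j|\lesssim1$ on $D_j$. For $w'=\sum_j\chi_jw_j$ and $\varrho'=\sum_j\chi_j\varrho_j$ we obtain
\[	\|(\Delta^\ast+\rho_0)w'+\varrho'u_0-f'\|\lesssim R^{-1}+R^2/R_0+\omega^2/m.	\]
The three terms come from the commutators with $\chi_j$, from \eqref{e:plane}, and from $\rho_0w'$.

\emph{The parts $f_p$, $p\ne0$.} The discs $B(p,2R_1/k(p))$ are disjoint. On such a disc we use the coordinate $Z=\zeta(p)(z-p)$, and we rotate the fields accordingly. Then $\m$ is comparable to a constant multiple of $(1+|Z|)e^{-\real Z}$. In this coordinate let
\[	w_p=k(p)^{-2}\chi(|Z|/R_1)\,\G(\Phi\ast f_p).	\]
By Lemma \ref{l:wave}, $k^2|w_p|\le C(R_0)\m$ and
\[	\|(\Delta^\ast+\rho_0)w_p-f_p\|\le C(R_0)\big(R_1^{-1}+\omega^2/m\big).	\]

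\emph{The part $f_0$.} Let $(w,\varrho)$ be given by Lemma \ref{l:core} for the source $h^{m+1}f_0(h\,\cdot)$. With $R_2$ large depending on $m$, put
\[	w_0=h^{1-m}\chi\big(|z|/(R_2h)\big)w(z/h),\qquad \varrho_0=\varrho(z/h).	\]
For small $h$ we have $\m\gtrsim(h+|z|)^{-m-1}$ on $B_{2R_2h}$. Therefore $|w_0|\le C_mh^2\m$, $|\varrho_0|\le C_m$, and
\[	\|(\Delta^\ast+\rho_0)w_0+\varrho_0u_0-f_0\|\le C_m\big(R_2^{-1}+h^2\big).	\]

We set $\mathcal Wf=w'+\sum_{p\ne0}w_p+w_0$ and $\mathcal Rf=\varrho'+\varrho_0$. Choosing $R$, $R_0$, $R_1$, $m$, $R_2$, and $h$ in this order makes the total error at most $1/2$. The bound for $\mathcal Wf$ follows from $k^2\ge m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:gauss}}]
Write $\mathcal Ef=(\Delta^\ast+\rho_0)\mathcal Wf+(\mathcal Rf)u_0-f$. The pair $u=u_0+\mathcal Wf$, $\rho=\rho_0+\mathcal Rf$ satisfies $\Delta^\ast u+\rho u=0$ if and only if
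\begin{equation}\label{e:fixed}
	f=-e-\mathcal Ef-(\mathcal Rf)\,\mathcal Wf.
\end{equation}
By Lemmas \ref{l:approx} and \ref{l:inverse}, we have $\|e\|\le C_2$ with $C_2$ independent of $\omega,m,h$, and
\[	\|\mathcal Ef\|\le\tfrac12\|f\|,\qquad \|(\mathcal Rf)\,\mathcal Wg\|\le(Cm^{-1}+C_mh^2)\|f\|\|g\|.	\]
For large $m$ and small $h$, the right side of \eqref{e:fixed} is thus a contraction of the ball $\|f\|\le4C_2$. Let $f$ be its fixed point.

The function $\rho$ is real and bounded. Outside $hD$ we have $|\rho-\omega^2|\le C$ with $C$ independent of $\omega$, and we choose $\omega$ at the outset so that $C\le\epsilon\omega^2$. Inside $hD$ we have $\rho\ge\omega^2+Eh^{-2}-C_m\ge\omega^2$.

Since $\|\mathcal Wf\|$ is small, $u$ does not vanish at the points where $|u_0|\approx\m$. Since $|u|\lesssim\m$ and $m\ge2$, the field $u$ is bounded by a constant multiple of $e^{-|z|^2}$. It belongs to $H^2_{\mathrm{loc}}$ by elliptic regularity. The field $u(x/\omega)$ and the density $\omega^{-2}\rho(x/\omega)$ have all the required properties.
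\end{proof}

\begin{thebibliography}{99}

\bibitem{BK05} J. Bourgain and C. E. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. \textbf{161} (2005), 389--426.

\bibitem{CET} P. Caro, S. Ervedoza, and L. Thabouti, \emph{Quantitative unique continuation for non-regular perturbations of the Laplacian}, arXiv:2411.19021.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DZ} B. Davey and J. Zhu, \emph{Quantitative uniqueness of solutions to second order elliptic equations with singular lower order terms}, arXiv:1702.04742.

\bibitem{DZZ} T. Duyckaerts, X. Zhang, and E. Zuazua, \emph{On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1--41.

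\bibitem{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem{JK85} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{KRS87} C. E. Kenig, A. Ruiz, and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KLW} H. Koch, C.-L. Lin, and J.-N. Wang, \emph{Doubling inequalities for the Lam\'e system with rough coefficients}, arXiv:1512.05613.

\bibitem{KT01} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. \textbf{54} (2001), 339--360.

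\bibitem{KLS} Y. Kwon, S. Lee, and I. Seo, \emph{Resolvent estimates for the Lam\'e operator and failure of Carleman estimates}, arXiv:1912.12620.

\bibitem{LNUW} C.-L. Lin, G. Nakamura, G. Uhlmann, and J.-N. Wang, \emph{Quantitative strong unique continuation for the Lam\'e system with less regular coefficients}, arXiv:1005.3382.

\bibitem{LNW10} C.-L. Lin, G. Nakamura, and J.-N. Wang, \emph{Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients}, Duke Math. J. \textbf{155} (2010), 189--204.

\bibitem{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili, and F. Nazarov, \emph{The Landis conjecture on exponential decay}, arXiv:2007.07034.

\bibitem{MZ} E. Malinnikova and J. Zhu, \emph{Doubling inequalities and propagation of smallness for Schr\"odinger equations with singular potentials}, arXiv:2609.12192.

\bibitem{Me92} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. \textbf{72} (1992), 343--361.

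\bibitem{St93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Wo92} T. H. Wolff, \emph{A property of measures in $\R^N$ and an application to unique continuation}, Geom. Funct. Anal. \textbf{2} (1992), 225--284.

\end{thebibliography}

\end{document}
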